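\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\e}{\mathfrak{e}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pf}{\noindent\textit{Proof:} }
\newcommand{\eop}{\hfill$\square$\medskip}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Two-Sided Bounds on the Number of Bound States of Lattice Schr\"odinger Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
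We determine the number of bound states of a Schr\"odinger operator on $\Z^d$ up to constants, for every $d\ge1$, every Morse dispersion relation and every bounded attractive potential. If the dispersion has one minimum, this number equals the largest number of disjoint condensers whose mass exceeds their capacity, up to a constant in the coupling alone. This extends Maz'ya's criterion from the first eigenvalue to all of them. We also give matching upper and lower bounds free of capacities, including the case $d=2$. They yield necessary and sufficient conditions for the two-sided Weyl bounds at large coupling, and the optimal weights in the semi-classical bound for $d=1,2$. The estimates carry over to $\R^d$, where they characterize the planar potentials whose number of bound states grows at most linearly in the coupling.
\end{abstract}

\section{Introduction}

For a Schr\"odinger operator on $\R^d$, $d\ge3$, with potential in $L^{d/2}$, the phase space volume bounds the number of negative eigenvalues up to a constant and gives its asymptotics at large coupling. Bach, de Siqueira Pedra and Lakaev \cite{BPL} asked how much of this survives on the lattice $\Gamma=\Z^d$. We adopt their setting.

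An \textit{admissible dispersion relation} is a Morse function $\e\in C^2(\Gamma^*,\R)$ on the torus $\Gamma^*=(\R/2\pi\Z)^d$ with $\min\e=0$. Its zeros are denoted by $p_1,\dots,p_m$, and $h(\e)$ is the corresponding Fourier multiplier on $\ell^2(\Gamma)$. A \textit{potential} is a bounded function $V:\Gamma\to[0,\infty)$. With $\mu^*$ the normalized Haar measure, put
\[
N[\e,V]\doteq\mathrm{Tr}\,\one[h(\e)-V<0],\qquad
N_{sc}[\e,V]\doteq\sum_{x\in\Gamma}\mu^*\{\e<V(x)\}.
\]
Both may be infinite. Since the minima of $\e$ are non-degenerate,
\begin{equation}\label{sc}
C^{-1}N_{sc}[\e,V]\ \le\ \sum_{x\in\Gamma}\min\{1,V(x)\}^{d/2}\ \le\ C\,N_{sc}[\e,V].
\end{equation}
Throughout, $c$ and $C$ denote positive constants depending only on $d$ and $\e$. We write $V(F)\doteq\sum_{x\in F}V(x)$, and distances are taken in the maximum norm $|\cdot|$.

The main results of \cite{BPL} are the bound $N\le CN_{sc}$ for $d\ge3$, the bound
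\begin{equation}\label{old}
N[\e,V]\ \le\ C\big(1+N_{sc}[\e,|x|^{d+5}V]\big)\qquad(d=1,2,\ \e\in C^3),
\end{equation}
and the lower bound $N[\e,\lambda V]\ge\mathrm{const}\,N_{sc}[\e,\lambda V]$ for large $\lambda$, under a sufficient condition on the growth of the level sets of $V$. The same paper shows that $N$ can be zero while $N_{sc}$ is infinite. Our aim is to find quantities which bound $N[\e,V]$ from both sides for all $V$.

\subsection{Non-Asymptotic Bounds}

For a second potential $U$, which will be repulsive, let
\[
\cE(f)\doteq\sum_{\{x,y\}}|f(x)-f(y)|^2,\qquad \cE_U(f)\doteq\cE(f)+\la f,Uf\ra,
\]
where the sum runs over nearest-neighbor edges. For finite sets $F\subseteq\Omega\subset\Gamma$ let
\[
\capa_U(F,\Omega)\doteq\min\{\cE_U(f)\mid f=1\text{ on }F,\ f=0\text{ off }\Omega\}.
\]
We define $N_{cap}^U[V]$ as the supremum of all $n$ for which there are pairwise disjoint finite sets $\Omega_1,\dots,\Omega_n$ and subsets $F_i\subseteq\Omega_i$ with $V(F_i)>\capa_U(F_i,\Omega_i)$. The index $U$ is dropped when $U=0$.

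\begin{theorem}[Capacitary bounds, $d\ge1$]\label{t-cap}
Let $\e$ be admissible with $m$ minima and let $V,U$ be potentials. If $m>1$, assume that $U$ is constant. Then
\begin{equation}\label{main}
N_{cap}^U[V/C]\ \le\ N[\e,V-U]\ \le\ m\,N_{cap}^U[CV].
\end{equation}
For $d=1,2$ the factor $m$ cannot be lowered.
\end{theorem}

The choice $U=\rho\ge0$ counts the spectrum of $h(\e)-V$ below $-\rho$. For $m=1$ no factor is lost in the number of eigenvalues. Thus the coupling at which the $k$-th bound state appears is comparable, uniformly in $k$, to
\[
\inf_{\Omega_1,\dots,\Omega_k\text{ disjoint}}\ \max_{i\le k}\ \min_{F\subseteq\Omega_i}\ \capa(F,\Omega_i)/V(F).
\]
For $k=1$ this is Maz'ya's criterion \cite{Maz}. On general graphs, Hua, M\"unch and Wang \cite{HMW} obtained such a comparison with a loss of $k^6$. The closely related higher-order Cheeger inequalities hold with a uniform constant on planar graphs if a fixed fraction of the $k$ sets is given up \cite{LOT}. They hold with exactly $k$ sets on all graphs at the price of a logarithmic factor, which is unavoidable in that generality \cite{Li}.

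Next we remove the capacities. A \textit{dyadic cube} of side $\ell(Q)=2^j$, $j\in\mathbb N_0$, is a set $Q=2^j(n+[0,1)^d)\cap\Gamma$ with $n\in\Z^d$. For odd $K$, $KQ$ is the concentric cube of side $K\ell(Q)$. The same notation is used for intervals of integers. The letters $Q,R,S,T$ always denote dyadic cubes. Put
\[
W_V(Q)\doteq\sum_{S\subseteq Q}\ell(S)^{2-d}\,V(S)^2 .
\]
For $z\in\Gamma$ and a finite interval $I\subset\mathbb N_0$, put
\[
B_k(z)\doteq\big(z+[-2^k,2^k)^d\big)\cap\Gamma,\quad A_k(z)\doteq B_{k+1}(z)\setminus B_k(z),\quad A_I(z)\doteq\bigcup_{k\in I}A_k(z).
\]

\begin{definition}\label{d-cell}
A \textit{cell} of $V$ is a set of one of the following two kinds:
\begin{itemize}
\item[(a)] a cube $3Q$, where $W_V(Q)>V(Q)$;
\item[(b)] only for $d=2$: a shell $A_{3I}(z)$, where $3I\subset\mathbb N_0$ and $|I|\,V(A_I(z))>1$.
\end{itemize}
$N_{cell}[V]$ is the supremum of the sizes of families of pairwise disjoint cells of $V$.
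\end{definition}

\begin{theorem}[Explicit bounds, $d\ge1$]\label{t-cell}
For every admissible $\e$ and every potential $V$,
\begin{equation}\label{explicit}
N_{cell}[V/C]\ \le\ N[\e,V]\ \le\ C\,N_{cell}[CV].
\end{equation}
\end{theorem}

Condition (a) is a dyadic form of the testing condition of Kerman and Sawyer \cite{KS}. For $d\ge3$, Theorem~\ref{t-cell} is the lattice counterpart of their eigenvalue estimates, which refine those of Fefferman and Phong \cite{Fef}. For $d=1$, counting by intervals is classical. The essential case is $d=2$, where cubes alone do not suffice (Section~\ref{s-low}). Strong upper bounds are known there \cite{Sol,GN,Sha,LS,RS}, and so are lower bounds obtained from disjoint annuli \cite{GNY,Sha}. To our knowledge, no pair of them matches for all potentials. The recent two-sided estimates of Nursultanov and Rozenblum \cite{NR} concern energies strictly below zero and, for the Laplacian, $d\ge3$. They leave aside both the threshold and the critical dimension.

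As a consequence we find all weights for which \eqref{old} holds. Let $w_1(x)\doteq1+|x|$ and $w_2(x)\doteq\ln(2+|x|)$.

\begin{theorem}[Optimal weights, $d<3$]\label{t-weight}
Let $d\in\{1,2\}$ and let $\e$ be admissible. Then, for all potentials $V$,
\begin{equation}\label{weight}
N[\e,V]\ \le\ m+C\sum_{x\in\Gamma}\min\{1,w_d(x)V(x)\}\ \le\ m+C'N_{sc}[\e,w_dV],
\end{equation}
and the additive constant $m$ is optimal. Given $w:\Gamma\to[0,\infty)$, a bound $N[\e,V]\le\mathrm{const}\,(1+N_{sc}[\e,wV])$ holds for all potentials vanishing at infinity if and only if $\liminf_{|x|\to\infty}w(x)/w_d(x)>0$.
\end{theorem}

For the discrete Laplacian the weights $w_d$ are known to be sufficient \cite{MV,RS}. For general dispersions with one minimum, Kholmatov, Lakaev and Almuratov \cite{KLA} improved \eqref{old} to a bound by $1+\mathrm{const}\sum_x|x|^{2-d+\gamma}V(x)$ with $\gamma>0$.

\subsection{(Weyl-)Asymptotic Bounds}

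Let $N_{mass}[V]$ be the supremum of the sizes of families of dyadic cubes with $V(Q)>\ell(Q)^{d-2}$ whose triples $3Q$ are pairwise disjoint. We say that a function $G(\lambda)$ obeys the \textit{upper}, respectively \textit{lower}, \textit{Weyl bound} if
\[
\limsup_{\lambda\to\infty}\frac{G(\lambda)}{N_{sc}[\e,\lambda V]}<\infty,\qquad\text{respectively}\qquad
\liminf_{\lambda\to\infty}\frac{G(\lambda)}{N_{sc}[\e,\lambda V]}>0 .
\]

\begin{theorem}[Criterion for the Weyl bounds, $d\ge1$]\label{t-weyl}
Let $\e$ be admissible and $0<N_{sc}[\e,V]<\infty$. Each of the two Weyl bounds holds for $N[\e,\lambda V]$ if and only if it holds for $N_{cell}[\lambda V]$. For $d\ne2$ this is the case if and only if it holds for $N_{mass}[\lambda V]$.
\end{theorem}

The sufficient condition in \cite[Sect.~1.2]{BPL} ensures that one-point cubes already give the lower bound.

Our constants do not depend on the scale, so the estimates pass to the continuum. For a Radon measure $\mu\ge0$ on $\R^d$, let $N^{cont}[\mu]$ be the supremum of the dimensions of subspaces of $C_c^\infty(\R^d)$ on which $\int|\nabla u|^2\,\mathrm dx-\int|u|^2\,\mathrm d\mu$ is negative definite. Define $N^{cont}_{cell}[\mu]$ as in Definition~\ref{d-cell}, with half-open dyadic cubes of all sides $2^j$, $j\in\Z$, with centers $z\in\R^2$ and with intervals $I\subset\Z$. Define $N^{cont}_{cap}[\mu]$ with disjoint bounded open sets $\Omega_i$, compact sets $F_i\subset\Omega_i$ and the usual relative capacity.

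\begin{theorem}[Continuum bounds, $d\ge1$]\label{t-cont}
For every Radon measure $\mu\ge0$,
\[
N^{cont}_{cell}[\mu/C]\ \le\ N^{cont}[\mu]\ \le\ C\,N^{cont}_{cell}[C\mu].
\]
If $\mu$ is absolutely continuous, then also $N^{cont}_{cap}[\mu]\le N^{cont}[\mu]\le N^{cont}_{cap}[C\mu]$.
\end{theorem}

In particular, a potential on $\R^2$ satisfies $N^{cont}[\lambda V]=\mathcal O(\lambda)$ if and only if $N^{cont}_{cell}[\lambda V]=\mathcal O(\lambda)$. Laptev and Solomyak \cite{LS} record the description of this class as an open problem. We do not treat their companion question about the exact Weyl limit, and we do not optimize the constants $C$.

The proofs are distributed as follows. Two standard lemmas are proven in the appendix.
\begin{center}
\begin{tabular}{|l|c|l|}\hline
Theorem~\ref{t-cap} & $\to$ & Section~\ref{s-cap}; optimality of $m$ in Section~\ref{s-low}\\ \hline
Theorem~\ref{t-cell} & $\to$ & Section~\ref{s-cell}\\ \hline
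Theorem~\ref{t-weight} & $\to$ & Section~\ref{s-low}\\ \hline
Theorems~\ref{t-weyl} and \ref{t-cont} & $\to$ & Sections~\ref{s-weyl} and \ref{s-cont}\\ \hline
\end{tabular}
\end{center}

\section{Variational Principle and a Hardy Inequality}

Let $N_\Delta^U[V]$ be the supremum of the dimensions of spaces of finitely supported functions on which $\cE_U(f)-\la f,Vf\ra$ is negative definite. This makes sense for unbounded $V\ge0$ as well. For bounded $V$, one may equally use subspaces of $\ell^2(\Gamma)$, by density.

\begin{lemma}[Reduction to the Laplacian]\label{l-red}
Under the assumptions of Theorem~\ref{t-cap},
\[
N_\Delta^U[V/C]\ \le\ N[\e,V-U]\ \le\ m\,N_\Delta^U[CV].
\]
\end{lemma}

\pf The symbol of $\cE$ is $\e_0(p)=2\sum_i(1-\cos p^{(i)})$, where the $p^{(i)}$ are the coordinates of $p$. Partition $\Gamma^*$ into measurable sets $\Gamma_j^*$ such that $p_j$ is a nearest zero of $\e$ for each $p\in\Gamma_j^*$. For some $C\ge1$,
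\begin{equation}\label{symbol}
\e(p)\le C\,\e_0(p-p_j)\ \text{ on }\Gamma^*,\qquad \e(p)\ge C^{-1}\e_0(p-p_j)\ \text{ on }\Gamma_j^* .
\end{equation}
The lower bound follows by multiplying trial functions by $\mathrm e^{ip_1\cdot x}$. For the upper bound write $f=\sum_j\mathrm e^{ip_j\cdot x}g_j$, where the $j$-th term has Fourier transform $\one_{\Gamma_j^*}\hat f$. Our assumption on $U$ gives $\la f,Uf\ra=\sum_j\la g_j,Ug_j\ra$, and $|f|^2\le m\sum_j|g_j|^2$. Hence
\[
\la f,(h(\e)+U-V)f\ra\ \ge\ C^{-1}\sum_{j=1}^m\big(\cE_U(g_j)-mC\la g_j,Vg_j\ra\big).
\]
The map $f\mapsto(g_j)_j$ is injective, and the form on the right is a direct sum of $m$ copies of one form. \eop

A finite set $\Omega$ is called \textit{binding} for $V$ if some $g$ supported in $\Omega$ satisfies $\la g,Vg\ra>\cE_U(g)$. Part (ii) of the next lemma is due to Maz'ya.

\begin{lemma}\label{l-maz}
(i) If there are $n$ disjoint binding sets for $V$, then $N^U_\Delta[2V]\ge n$.

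(ii) If $V(F)>\capa_U(F,\Omega)$, then $\Omega$ is binding for $V$. Conversely, if $\Omega$ is binding for $V$, then $16\,V(F)>\capa_U(F,\Omega)$ for some $F\subseteq\Omega$.
\end{lemma}

Let $Df(x)\doteq(\sum_{y\sim x}|f(x)-f(y)|^2)^{1/2}$, so that $\|Df\|^2=2\cE(f)$. The mean of $f$ over a lattice cube $B$, not necessarily dyadic, is $\la f\ra_B$. The maximal function $\cM f(x)\doteq\sup_{B\ni x}\la|f|\ra_B$ obeys the Hardy--Littlewood inequality $\|\cM f\|\le C\|f\|$. We collect four familiar estimates. The second is in the spirit of \cite{Hed}, and the third is a dyadic form of Wolff's inequality.

\begin{lemma}\label{l-av}
Let $B'\subseteq B$ be cubes, $R$ a dyadic cube, $x\in R$ and $\nu\ge0$ a function on $R$.
\begin{itemize}
\item[(i)] $|\la f\ra_{B'}-\la f\ra_B|\le C\,(|B|/|B'|)\,\ell(B)\la Df\ra_B$.
\item[(ii)] $|f(x)-\la f\ra_R|\le C\sum_{x\in S\subseteq R}\ell(S)\la Df\ra_S\le 2C\ell(R)\,\cM Df(x)$.
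\item[(iii)] $\sum_{y\in R}\nu(y)|f(y)-\la f\ra_R|\le C\,W_\nu(R)^{1/2}\|Df\|_{\ell^2(R)}$.
\item[(iv)] If $\supp f\subseteq B$, then $\|f\|^2\le C\ell(B)^2\cE(f)$.
\end{itemize}
\end{lemma}

The next inequality needs no separation between the cubes involved. This is what allows us to spend exactly one linear condition per cube.

\begin{lemma}[Hardy inequality]\label{l-hardy}
Let $\cS$ be any family of dyadic cubes. Let $Y_j$ be the union of the sets $35Q$ with $Q\in\cS$ and $\ell(Q)=2^j$, and put $\sigma\doteq\sum_{j\ge0}2^{-j}\one_{Y_j}$. If $\la f\ra_Q=0$ for all $Q\in\cS$, then $\|\sigma f\|^2\le C\cE(f)$.
\end{lemma}

\pf Suppose $\sigma(x)\neq0$ and let $j$ be minimal with $x\in Y_j$. Then $\sigma(x)\le2^{1-j}$. Choose $Q\in\cS$ of side $2^j$ with $x\in35Q$, and the dyadic cube $R\ni x$ of the same side. Both lie in $B=35Q$, so Lemma~\ref{l-av}(i),(ii) gives
\[
|f(x)|\le|f(x)-\la f\ra_R|+|\la f\ra_R-\la f\ra_B|+|\la f\ra_B-\la f\ra_Q|\le C2^j\cM Df(x).
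\]
Thus $\sigma|f|\le C\cM Df$ everywhere. \eop

\section{Non-Asymptotic Bounds}

We use the cutoff functions $\chi_R(x)\doteq(1-\dist(x,R)/\ell(R))_+$. They equal $1$ on $R$, are $\ell(R)^{-1}$-Lipschitz, and vanish outside $3R$, as does $D\chi_R$.

\subsection{Derivation of the Capacitary Bounds}\label{s-cap}

Let $V$ have finite support. We select a family $\cS$ of dyadic cubes while building a set $Z$ of removed sites. Initially $Z$ is
\[
Z_{-1}\doteq\{x\mid V(x)>2d+U(x)\}.
\]
Inspect the dyadic cubes of side $1$, then those of side $2$, and so on, in any order within each size. When $Q$ is inspected, check whether $\Omega_Q\doteq3Q\setminus Z$ is binding for $V$. If it is, put $Q$ into $\cS$ and add $33Q$ to $Z$. Only the finitely many cubes of each size whose triple meets $\supp V$ need inspection.

The singletons in $Z_{-1}$ and the sets $\Omega_Q$, $Q\in\cS$, are binding and pairwise disjoint. Each meets $\supp V$, so there are finitely many. Let $Z_j$ be the set $Z$ after all cubes of side $2^j$ have been inspected. Since subsets of non-binding sets are non-binding,
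\begin{equation}\label{good}
3R\setminus Z_j\ \text{ is not binding for }V\text{ whenever }\ell(R)=2^j .
\end{equation}

\begin{proposition}\label{p-sel}
There is $C_0=C_0(d)\geq1$ such that $N^U_\Delta[V/C_0]\le|Z_{-1}|+|\cS|$.
\end{proposition}

\pf Let $f$ be finitely supported, with $f=0$ on $Z_{-1}$ and $\la f\ra_Q=0$ for $Q\in\cS$. These are $|Z_{-1}|+|\cS|$ linear conditions. It suffices to show that $\la f,Vf\ra\le C_0\cE_U(f)$.

\textit{Step 1: one scale.} If $j\ge0$ and a finitely supported $g$ vanishes on $Z_{j-1}$, then
\begin{equation}\label{one}
\la g,Vg\ra\ \le\ C\big(\cE_U(g)+4^{-j}\|g\|^2\big).
\end{equation}
For $j=0$ this holds because $V\le2d+U$ on $\supp g$. For $j\ge1$ we sum over the cubes $R$ of side $2^{j-1}$. By \eqref{good},
\[
\la g,Vg\ra\le\sum_R\la\chi_Rg,V\chi_Rg\ra\le\sum_R\cE_U(\chi_Rg).
\]
The product rule gives \eqref{one}, as each site lies in $3^d$ of the sets $3R$.

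\textit{Step 2: a partition of unity across scales.} Choose $J$ such that $\supp f\subseteq3R$ for some $R$ of side $2^J$. Let $X_j$ be the union of the sets $33Q$ with $Q\in\cS$ and $\ell(Q)=2^j$. Put
\[
\alpha_j(x)\doteq\tfrac\pi2\big(1-2^{-j}\dist(x,X_j)\big)_+,
\]
with $\alpha_j=0$ if $X_j$ is empty, and
\[
\theta_j\doteq\sin\alpha_j\prod_{i<j}\cos\alpha_i\quad(0\le j\le J),\qquad \theta_{J+1}\doteq\prod_{i\le J}\cos\alpha_i .
\]
Then $\Theta=(\theta_0,\dots,\theta_{J+1})$ is a unit vector at each site. As $\cos\alpha_i=0$ on $X_i$, the function $\theta_jf$ vanishes on $Z_{j-1}$ for every $j\le J+1$.

Let $Y_j$ and $\sigma$ be as in Lemma~\ref{l-hardy}. If $x\notin Y_j$, then $\alpha_j$ vanishes at $x$ and at its neighbors. The derivative of $\Theta$ with respect to each angle has norm at most $1$. Hence, for neighbors $x,y$,
\[
|\Theta(x)-\Theta(y)|\le\sum_j|\alpha_j(x)-\alpha_j(y)|\le\tfrac\pi2\sigma(x),\qquad \sum_{j\le J}4^{-j}\theta_j(x)^2\le\sigma(x)^2 .
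\]
From the first inequality we get
\[
|f(x)\Theta(x)-f(y)\Theta(y)|\le|f(x)-f(y)|+\tfrac\pi2\sigma(x)|f(x)|,
\]
and therefore the IMS-type estimate $\sum_j\cE_U(\theta_jf)\le2\cE_U(f)+C\|\sigma f\|^2$.

\textit{Step 3: summation.} Apply \eqref{one} to $\theta_jf$ for $j\le J$, and \eqref{good} to $\theta_{J+1}f$. This gives
\[
\la f,Vf\ra=\sum_{j=0}^{J+1}\la\theta_jf,V\theta_jf\ra\le C\big(\cE_U(f)+\|\sigma f\|^2\big).
\]
Lemma~\ref{l-hardy} completes the proof. \eop

\noindent\textbf{Proof of \eqref{main}:} By definition, $N_\Delta^U[V]$ is the supremum of $N_\Delta^U[V']$ over finitely supported $0\le V'\le V$. The selection for $C_0V'$ produces at least $N_\Delta^U[V']$ disjoint sets which are binding for $C_0V$. By Lemma~\ref{l-maz},
\[
N^U_{cap}[V/2]\ \le\ N^U_\Delta[V]\ \le\ N^U_{cap}[16C_0V].
\]
Now use Lemma~\ref{l-red}. \eop

\subsection{Derivation of the Explicit Bounds}\label{s-cell}

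From now on $U=0$. In this subsection $V\ge0$ need not be bounded.

\begin{lemma}\label{l-bind}
Every cell of $V$ is binding for $CV$.
\end{lemma}

\pf Suppose $W\doteq W_V(Q)>V(Q)$. The function
\[
f\doteq\sum_{S\subseteq Q}\ell(S)^{2-d}V(S)\chi_S
\]
is supported in $3Q$, and $\sum_{x\in Q}V(x)f(x)\ge W$. By the Cauchy--Schwarz inequality, $\la f,Vf\ra\ge W^2/V(Q)>W$. On the other hand, $Df\le C\sum_S\ell(S)^{1-d}V(S)\one_{3S}$. If $\ell(T)\le\ell(S)$ and $3T$ meets $3S$, then $T\subseteq7S$. So
\begin{align*}
\cE(f)&\le C\sum_{S\subseteq Q}\ell(S)^{1-d}V(S)\sum_{T\subseteq7S\cap Q,\ \ell(T)\le\ell(S)}\ell(T)V(T)\\
&\le 2C\sum_{S\subseteq Q}\ell(S)^{2-d}V(S)\,V(7S\cap Q)\ \le\ 2\cdot7^dC\,W .
\end{align*}
The last step is the Cauchy--Schwarz inequality for each size of $S$.

For a shell with $I=\{a,\dots,a+n-1\}$, take $f(x)=\varphi(\log_2|x-z|)$ and $f(z)=0$. Here $\varphi$ equals $1$ on $[a,a+n]$, vanishes outside $(a-n,a+2n)$, and is linear in between. Then $f$ is supported in $A_{3I}(z)$ and $\la f,Vf\ra\ge V(A_I(z))>1/n$. Moreover,
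\[
\cE(f)\le Cn^{-2}\sum_{2^{a-n}\le r<2^{a+2n}}r^{-1}\le C'/n.
\]
\eop

The next lemma is the dyadic trace inequality, cf.\ \cite{KS,ARS}.

\begin{lemma}\label{l-trace}
If $3R$ contains no cell of $V$, then $V(R)\le\ell(R)^{d-2}$ and, for all $g$,
\[
\sum_{x\in R}V(x)\,|g(x)-\la g\ra_R|^2\ \le\ C\|Dg\|_{\ell^2(R)}^2 .
\]
\end{lemma}

\pf We have $W_V(S)\le V(S)$ for all $S\subseteq R$. The first claim follows from $W_V(R)\ge\ell(R)^{2-d}V(R)^2$. For the second we use the dyadic Carleson embedding theorem \cite{NTV}. It states that if $a_S\ge0$ and $\sum_{T\subseteq S}a_T\le V(S)$ for all $S\subseteq R$, then
\[
\sum_{S\subseteq R,\ V(S)>0}a_S\Big(\frac{(Vu)(S)}{V(S)}\Big)^2\le4\sum_{x\in R}V(x)u(x)^2 .
\]
With $a_S=\ell(S)^{2-d}V(S)^2$ the left side is $W_{Vu}(R)$. Take $u=|g-\la g\ra_R|$ and apply Lemma~\ref{l-av}(iii) with $\nu=Vu$. \eop

\begin{lemma}[Cubes with at most one hole]\label{l-ring}
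Let $Q$ be a dyadic cube, and let $Q'$ be either empty or a dyadic cube with $7Q'\subsetneq7Q$. If $7Q\setminus7Q'$ contains no cell of $V$, then
\[
\la g,Vg\ra\le C_1\cE(g)\qquad\text{for all $g$ supported in }3Q\setminus33Q',
\]
where $C_1=C_1(d)\ge1$.
\end{lemma}

\pf Let $\ell(Q)=2^j$. By Lemma~\ref{l-av}(iv), $\|g\|^2\le C4^j\cE(g)$. If $Q'$ is empty, apply Lemma~\ref{l-trace} to the $3^d$ cubes $R$ of side $2^j$ in $3Q$ and note that $V(R)|\la g\ra_R|^2\le4^{-j}\|g\|^2$.

\textit{Step 1: reduction to a sequence.} Otherwise write $Q'=(z+[0,2^i)^d)\cap\Gamma$, $B_k=B_k(z)$, $A_k=A_k(z)$ and $k_0=i+2$. Then $7Q'\subseteq B_{k_0}$ and $B_{k_0+2}\subseteq33Q'$. Put
\[
A_k'\doteq A_k\cap(3Q\setminus33Q'),\qquad v_k\doteq V(A_k').
\]
As $|x-z|<5\cdot2^j$ on $3Q$, the set $A_k'$ is empty unless $k_0+2\le k\le j+2$. For such $k$ let $\mathcal R_k$ consist of the dyadic cubes of side $2^{k-3}$ which meet $A_k'$. There are at most $C$ of them, and each satisfies
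\[
3R\ \subseteq\ 5Q\cap(B_{k+2}\setminus B_{k-1})\ \subseteq\ 7Q\setminus7Q' .
\]
So Lemma~\ref{l-trace} applies to them, and $v_k\le C2^{k(d-2)}$. Each site lies in at most three cubes of $\bigcup_k\mathcal R_k$.

For $k\ge k_0$ put $b_k\doteq\la g\ra_{B_{k+2}}$ and $\delta_k\doteq2^k\la Dg\ra_{B_{k+2}}$. Then $b_{k_0}=0$. By Lemma~\ref{l-av}(i), $|b_k-b_{k-1}|\le C\delta_k$ and $|\la g\ra_R-b_k|\le C\delta_k$ for $R\in\mathcal R_k$. Since $2^{-k}\delta_k\le\cM Dg$ on $A_k$ and $|A_k|\ge2^{kd}$,
\begin{equation}\label{incr}
\sum_{k>k_0}2^{k(d-2)}|b_k-b_{k-1}|^2\le C\sum_{k>k_0}2^{k(d-2)}\delta_k^2\le C'\cE(g).
\end{equation}
On $R\cap A'_k$ we split $g=(g-\la g\ra_R)+(\la g\ra_R-b_k)+b_k$. Lemma~\ref{l-trace} and \eqref{incr} give
\[
\la g,Vg\ra\ \le\ C\cE(g)+3\sum_kv_k|b_k|^2 .
\]

\textit{Step 2: $d\ne2$.} For $d=1$ write $b_k$ as the sum of the increments between $k_0$ and $k$. For $d\ge3$ use the increments between $k$ and $\infty$, where $b_k\to0$. In both cases the sequence $2^{k(d-2)/2}|b_k|$ is dominated by the convolution of $2^{k(d-2)/2}|b_k-b_{k-1}|$ with a summable geometric sequence. Young's inequality and \eqref{incr} give $\sum_kv_k|b_k|^2\le C\cE(g)$.

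\textit{Step 3: $d=2$.} Let $k_1=j-1$. For $k\ge k_1$ we have $|b_k|^2\le\|g\|^2/|B_{k+2}|\le C\cE(g)$ and $v_k\le C$, and at most four such $v_k$ are non-zero. It remains to treat $k_0<k<k_1$. We claim that
\begin{equation}\label{hille}
|I|\sum_{k\in I}v_k\le1\qquad\text{whenever }3I\subseteq[k_0,k_1].
\end{equation}
If $z\in5Q$, then $A_{3I}(z)\subseteq B_j\setminus B_{k_0}\subseteq7Q\setminus7Q'$, so this shell is not a cell. If $z\notin5Q$, then $|x-z|>2^j$ on $3Q$, and $v_k=0$ for $k\le k_1$. This proves \eqref{hille}.

The maximal dyadic intervals $I\subset\Z$ with $3I\subseteq[k_0,k_1]$ partition the integers strictly between $k_0$ and $k_1$. By maximality, $r_k\doteq\min\{k-k_0,k_1-k\}\le4|I|$ for $k\in I$. Furthermore,
\[
\max_{k\in I}|b_k|^2\le\frac2{|I|}\sum_{k\in I}|b_k|^2+2|I|\sum_{k\in I}|b_k-b_{k-1}|^2 .
\]
Together with \eqref{hille} this yields
\[
\sum_{k_0<k<k_1}v_k|b_k|^2\le\sum_{k_0<k<k_1}\Big(32\,\frac{|b_k|^2}{r_k^2}+2|b_k-b_{k-1}|^2\Big).
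\]
Apply Hardy's inequality $\sum_{n\ge1}|u_n|^2/n^2\le4\sum_{n\ge1}|u_n-u_{n-1}|^2$, valid for $u_0=0$, to $b_{k_0+n}$ and to $b_{k_1-n}-b_{k_1}$, with $n\le k_1-k_0$. By \eqref{incr} and $|b_{k_1}|^2\le C\cE(g)$, the right side is at most $C\cE(g)$. \eop

\noindent\textbf{Proof of Theorem~\ref{t-cell}:} By Lemma~\ref{l-red} it suffices to prove
\begin{equation}\label{lap}
N_{cell}[V/C]\ \le\ N_\Delta[V]\ \le\ (3^d+2\cdot7^d)\,N_{cell}[C_0C_1V].
\end{equation}
The first inequality follows from Lemmas~\ref{l-bind} and \ref{l-maz}(i). For the second, run the selection for $C_0V'$, where $V'\le V$ has finite support, and put $n\doteq N_{cell}[C_0C_1V]$. By Proposition~\ref{p-sel} we only need to bound $|Z_{-1}|$ and $|\cS|$.

For $x\in Z_{-1}$ the cube $3\{x\}$ is a cell of $C_0C_1V$. These cubes are disjoint when the points $x$ are congruent modulo $3$. Hence $|Z_{-1}|\le3^dn$.

For $\cS$ we use a variant of the three lattice theorem \cite{LN}. Write $7Q=(a+[0,7\ell(Q))^d)\cap\Gamma$ and color $Q$ by $a$ modulo $7$. If $Q'$ and $Q$ have the same color and $\ell(Q')\le\ell(Q)$, then $a-a'\in7\ell(Q')\Z^d$. So $7Q'$ is either contained in $7Q$ or disjoint from it. The sets $7Q$ with $Q\in\cS$ of one color therefore form a finite forest under inclusion.

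In a finite forest at least half of the vertices have at most one child. Let $7Q$ be such a vertex and $7Q'$ its child, with $Q'$ empty if there is none. The resulting sets $7Q\setminus7Q'$ are pairwise disjoint. As $Q'$ was selected before $Q$, the set $3Q\setminus33Q'$ contains $\Omega_Q$ and is binding for $C_0V$. By Lemma~\ref{l-ring}, $7Q\setminus7Q'$ contains a cell of $C_0C_1V$. Thus each color occurs at most $2n$ times, and $|\cS|\le2\cdot7^dn$. \eop

\section{Asymptotics of $N[\e,\lambda V]$ for Large $\lambda$}

\subsection{Criterion for the Weyl Bounds}\label{s-weyl}

Clearly $N_{mass}\le N_{cell}$. For $d\ge3$, the cells missed by $N_{mass}$ occupy a large volume in phase space.

\begin{lemma}\label{l-mass}
For $d=1$, $N_{cell}[V]\le N_{mass}[2V]$. For $d\ge3$ and $0<\varepsilon\le\varepsilon_0(d)$,
\[
N_{cell}[V]\ \le\ N_{mass}[V/\varepsilon]+C\mathrm e^{-c/\varepsilon}N_{sc}[\e,V].
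\]
\end{lemma}

\pf For $d=1$ use $W_V(Q)\le2\ell(Q)V(Q)^2$. Let $d\ge3$ and $a_S\doteq\ell(S)^{2-d}V(S)$. In a disjoint family of cells $3Q$, at most $N_{mass}[V/\varepsilon]$ of the cubes $Q$ contain some $S$ with $a_S>\varepsilon$. Let $Q$ be one of the others. Then $V\le\varepsilon\le1$ on $Q$. By \eqref{sc} it suffices to show that $K\doteq\sum_{x\in Q}V(x)^{d/2}\ge\mathrm e^{c/\varepsilon}$.

For $i\ge0$ let $\mathcal F_i\doteq\{S\subseteq Q\mid2^{-i-1}\varepsilon<a_S\le2^{-i}\varepsilon\}$. H\"older's inequality gives $a_S^{d/2}\le\sum_{x\in S}V(x)^{d/2}$. So $\mathcal F_i$ has at most $n_i\doteq K(2^{i+1}/\varepsilon)^{d/2}$ members of each size. If $S,T\in\mathcal F_i$ and $\ell(S)=2^{-k}\ell(T)$, then $V(S)\le2^{1-k}V(T)$. Summing over the maximal members $T$ of $\mathcal F_i$, which are disjoint, we obtain
\[
\sum_{S\in\mathcal F_i}V(S)\le\sum_TV(T)\sum_{k\ge0}\min\{1,2^{1-k}n_i\}\le C\ln(2+n_i)\,V(Q).
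\]
Therefore, for $\varepsilon\le1/2$,
\[
V(Q)<W_V(Q)=\sum_{S\subseteq Q}a_SV(S)\le C\varepsilon\big(\ln(2+K)+\ln(1/\varepsilon)\big)V(Q).
\]
For small $\varepsilon$ this forces $K\ge\mathrm e^{c/\varepsilon}$. \eop

\noindent\textbf{Proof of Theorem~\ref{t-weyl}:} By \eqref{sc}, for each fixed $s>0$ the ratio of $N_{sc}[\e,s\lambda V]$ to $N_{sc}[\e,\lambda V]$ stays between two positive constants. Hence neither Weyl bound is affected when $G(\lambda)$ is replaced by $G(s\lambda)$. The first assertion now follows from Theorem~\ref{t-cell}. The second follows from Lemma~\ref{l-mass} and $N_{mass}\le N_{cell}$. For the lower bound in $d\ge3$, choose $\varepsilon$ so small that $C\mathrm e^{-c/\varepsilon}$ is less than $\liminf_{\lambda\to\infty}N_{cell}[\lambda V]/N_{sc}[\e,\lambda V]$. \eop

For $d\ge3$, H\"older's inequality and \eqref{sc} give $N_{mass}\le CN_{sc}$. So Theorem~\ref{t-cell} and Lemma~\ref{l-mass} also recover the bound $N\le CN_{sc}$ of \cite{BPL}.

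\subsection{Passage to the Continuum}\label{s-cont}

\noindent\textbf{Proof of Theorem~\ref{t-cont}:} By mollification we may use compactly supported Lipschitz trial functions. The lower bound by $N^{cont}_{cap}$ is then immediate. For the lower bound by $N^{cont}_{cell}$, use the trial functions of Lemma~\ref{l-bind}. In the case of a cube, restrict all sums to $\ell(S)\ge2^{-k}$, with $k$ so large that the truncated sum $W$ exceeds $\mu(Q)$. The estimates are unchanged, with $|\nabla f|$ in place of $Df$, and each function vanishes outside the interior of its cell.

For the upper bounds, fix an $n$-dimensional subspace of $C_c^\infty(\R^d)$ on which the form is negative definite. For $h=2^{-k}$ and $x\in\Gamma$ put
\[
V_h(x)\doteq h^{2-d}\mu\big(h(x+[0,1)^d)\big),\qquad u_h(x)\doteq u(hx).
\]
As $h\to0$, we have $h^{d-2}\cE(u_h)\to\int|\nabla u|^2\,\mathrm dx$ and $h^{d-2}\la u_h,V_hu_h\ra\to\int|u|^2\,\mathrm d\mu$, uniformly on the unit sphere of the subspace. Thus $N_\Delta[V_h]\ge n$ for small $h$. The map $X\mapsto h(X+[0,1)^d)$ preserves disjointness and sends cells of $CV_h$ to cells of $C\mu$. Indeed, both conditions in Definition~\ref{d-cell} are scale invariant, and the continuum sum $W$ only has additional terms. Now \eqref{lap} gives $n\le CN^{cont}_{cell}[C\mu]$.

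Finally let $\mu=V\mathrm dx$. By monotone convergence on the fixed subspace, we may assume that $V$ is bounded and compactly supported. For small $h$, the selection for $C_0V_h$ then has $Z_{-1}=\varnothing$. It produces at least $n$ binding sets $\Omega_Q$, whose mutual distances exceed $15$.

Let $g$ be supported in one of them, with $C_0\la g,V_hg\ra>\cE(g)$. The function $g^*(x)\doteq\max_{|y-x|\le1}|g(y)|$ satisfies $\cE(g^*)\le3^d\cE(g)$. Let $u$ be the multilinear interpolation of the values $u(hx)=g^*(x)$. Then $u\ge|g(x)|$ on $h(x+[0,1]^d)$, and $\int|\nabla u|^2\le Ch^{d-2}\cE(g)$. Hence $\int|\nabla u|^2<C'\int Vu^2$. The support of $u$ lies within distance $2h$ of $h\Omega_Q$, so these supports have disjoint open neighborhoods. In each of them the truncation argument of Lemma~\ref{l-maz}(ii) provides a compact set $F$ whose relative capacity is less than $16C'\mu(F)$. \eop

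\section{One and Two Dimensions}\label{s-low}

\noindent\textbf{Proof of Theorem~\ref{t-weight}:} We start from the resistance estimate
\[
|g(x)-g(0)|^2\le Cw_d(x)\,\cE(g).
\]
To see it, take cubes $R\ni x$ and $R_0\ni0$ of equal side, between $1+|x|$ and $2+2|x|$. Apply Lemma~\ref{l-av}(iii) to point masses at $x$ and at $0$, and compare both means with the mean over $3R_0$ by Lemma~\ref{l-av}(i).

It follows that $\sum_{x\in\Omega}w_d(x)V(x)\ge c$ for every binding set $\Omega$ with $0\notin\Omega$. At most one set of a disjoint family contains $0$, so
\begin{equation}\label{barg}
N_{cap}[V]\ \le\ 1+C\sum_{x\in\Gamma}\min\{1,w_d(x)V(x)\}.
\end{equation}
Now \eqref{main} and \eqref{sc} give \eqref{weight}, because $d/2\le1$. The same bound proves the sufficiency of the condition on $w$, since finitely many sites contribute a bounded amount to the sum.

Suppose next that $\liminf w/w_d=0$. Choose sites with $|x_1|\ge16$, $|x_{k+1}|\ge10|x_k|$ and $w(x_k)\le4^{-k}w_d(x_k)$. Put $V(x_k)\doteq\kappa/w_d(x_k)$ and $V\doteq0$ elsewhere. Let $Q_k\ni x_k$ be the dyadic cube with $|x_k|/16<\ell(Q_k)\le|x_k|/8$. The sets $3Q_k$ are disjoint, and
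\[
W_V(Q_k)=V(x_k)^2\sum_{x_k\in S\subseteq Q_k}\ell(S)^{2-d}\ \ge\ c\,\kappa\,V(Q_k).
\]
For large $\kappa$, Theorem~\ref{t-cell} gives $N[\e,V]=\infty$, whereas $N_{sc}[\e,wV]<\infty$ by \eqref{sc}.

It remains to prove the optimality of $m$, both here and in Theorem~\ref{t-cap}. Choose a finite set $F$ on which the $m$ functions $\mathrm e^{ip_j\cdot x}$ are linearly independent. As $d\le2$, there are finitely supported $u$ with $u=1$ on $F$ and $\cE(u)$ arbitrarily small. For $f=\sum_ja_j\mathrm e^{ip_j\cdot x}u$, \eqref{symbol} gives $\la f,h(\e)f\ra\le C|a|^2\cE(u)$, while $\la f,\one_Ff\ra\ge c|a|^2$. Hence $N[\e,\lambda\one_F]\ge m$ for every $\lambda>0$. As $\lambda\to0$, the sum in \eqref{weight} tends to zero, and \eqref{barg} shows that $N_{cap}[\lambda\one_F]\le1$ for small $\lambda$. \eop

We close by showing that the shells cannot be omitted from Definition~\ref{d-cell}. On $\Z^2$ let
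\[
V(x)=\kappa\,(2+|x|)^{-2}\big(\ln(2+|x|)\big)^{-2}.
\]
For $I=\{2n,\dots,3n-1\}$ we have $|I|\,V(A_I(0))\ge c\kappa$, and the shells $A_{3I}(0)$ with $n=4^i$ are disjoint. So $N[\e,V]=\infty$ for large $\kappa$. On the other hand, $W_V(Q)\le2\ell(Q)^2(\max_QV)\,V(Q)$. For any $s>0$, therefore, only finitely many cubes $3Q$ which avoid the origin are cells of $sV$. A disjoint family contains at most one further cube.

\appendix
\section{Appendix}

\subsection{Proof of Lemma~\ref{l-maz}}

(i) Let $g_1,\dots,g_n$ be trial functions with disjoint supports. Every edge meets at most two of the supports, so $\cE_U(\sum_ia_ig_i)\le2\sum_i|a_i|^2\cE_U(g_i)$. The potential energy is additive, and the claim follows.

(ii) For the first claim use the minimizer in the definition of the capacity. For the second, assume that $16V(F)\le\capa_U(F,\Omega)$ for all $F\subseteq\Omega$, and let $g$ be supported in $\Omega$. For $k\in\Z$ put
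\[
F_k\doteq\{|g|\ge2^k\},\qquad g_k\doteq\min\{(|g|-2^{k-1})_+,2^{k-1}\}.
\]
The $g_k$ are non-negative, non-decreasing functions of $|g|$ with sum $|g|$. Hence $\sum_k\cE_U(g_k)\le\cE_U(g)$. Since $g_k=2^{k-1}$ on $F_k$,
\[
\la g,Vg\ra\le\sum_k4^{k+1}V(F_k)\le\sum_k4^{k-1}\capa_U(F_k,\Omega)\le\cE_U(g).
\]
So $\Omega$ is not binding. \eop

\subsection{Proof of Lemma~\ref{l-av}}

Join $x,y\in B$ by changing one coordinate at a time, and bound each leg by the sum of $Df$ over the whole segment of $B$ containing it. Averaging over $x$ and $y$ gives $\la|f-\la f\ra_B|\ra_B\le d\,\ell(B)\la Df\ra_B$, which implies (i). Applying (i) to consecutive dyadic cubes between $\{x\}$ and $R$ gives (ii).

By (ii), the left side of (iii) is at most $C\sum_{y\in R}Df(y)\Phi(y)$, where
\[
\Phi\doteq\sum_{S\subseteq R}\ell(S)^{1-d}\nu(S)\one_S .
\]
As two dyadic cubes are nested or disjoint,
\[
\|\Phi\|^2\le2\sum_{S\subseteq R}\ell(S)^{1-d}\nu(S)\sum_{T\subseteq S}\ell(T)\nu(T)\le4W_\nu(R).
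\]
This proves (iii). For (iv), sum the increments of $f$ along a coordinate line, starting just outside $B$, and use the Cauchy--Schwarz inequality. \eop

\begin{thebibliography}{99}

\bibitem{ARS} N.~Arcozzi, R.~Rochberg, E.~Sawyer, Carleson measures for analytic Besov spaces, Rev. Mat. Iberoam. 18 (2002), 443--510.

\bibitem{BPL} V.~Bach, W.~de Siqueira Pedra, S.N.~Lakaev, Bounds on the discrete spectrum of lattice Schr\"odinger operators, arXiv:1709.02966.

\bibitem{Fef} C.~Fefferman, The uncertainty principle, Bull. Amer. Math. Soc. 9 (1983), 129--206.

\bibitem{GN} A.~Grigor'yan, N.~Nadirashvili, Negative eigenvalues of two-dimensional Schr\"odinger operators, arXiv:1112.4986.

\bibitem{GNY} A.~Grigor'yan, Yu.~Netrusov, S.-T.~Yau, Eigenvalues of elliptic operators and geometric applications, Surveys in Differential Geometry IX (2004), 147--217.

\bibitem{Hed} L.I.~Hedberg, On certain convolution inequalities, Proc. Amer. Math. Soc. 36 (1972), 505--510.

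\bibitem{HMW} B.~Hua, F.~M\"unch, T.~Wang, Cheeger type inequalities associated with isocapacitary constants on graphs, arXiv:2406.12583.

\bibitem{KS} R.~Kerman, E.~Sawyer, The trace inequality and eigenvalue estimates for Schr\"odinger operators, Ann. Inst. Fourier 36 (1986), no.~4, 207--228.

\bibitem{KLA} Sh.~Kholmatov, S.N.~Lakaev, F.~Almuratov, Bound states of discrete Schr\"odinger operators on one and two dimensional lattices, arXiv:2007.04035.

\bibitem{LS} A.~Laptev, M.~Solomyak, On spectral estimates for two-dimensional Schr\"odinger operators, arXiv:1201.3074.

\bibitem{LOT} J.R.~Lee, S.~Oveis Gharan, L.~Trevisan, Multi-way spectral partitioning and higher-order Cheeger inequalities, arXiv:1111.1055.

\bibitem{LN} A.K.~Lerner, F.~Nazarov, Intuitive dyadic calculus: the basics, Expo. Math. 37 (2019), 225--265.

\bibitem{Li} Y.~Li, A sharp higher-order Cheeger inequality, arXiv:2609.35369.

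\bibitem{Maz} V.~Maz'ya, Analytic criteria in the qualitative spectral analysis of the Schr\"odinger operator, arXiv:math/0702427.

\bibitem{MV} S.~Molchanov, B.~Vainberg, Bargmann type estimates of the counting function for general Schr\"odinger operators, J. Math. Sci. 184 (2012), no.~4.

\bibitem{NTV} F.~Nazarov, S.~Treil, A.~Volberg, The Bellman functions and two-weight inequalities for Haar multipliers, J. Amer. Math. Soc. 12 (1999), 909--928.

\bibitem{NR} M.~Nursultanov, G.~Rozenblum, Negative eigenvalue estimates for polyharmonic Schr\"odinger operators with measure-potentials: the subcritical case, arXiv:2607.20098.

\bibitem{RS} G.~Rozenblum, M.~Solomyak, On spectral estimates for the Schr\"odinger operators in global dimension 2, Algebra i Analiz 25 (2013), no.~3, 185--199.

\bibitem{Sha} E.~Shargorodsky, On negative eigenvalues of two-dimensional Schr\"odinger operators, Proc. London Math. Soc. 108 (2014), 441--483.

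\bibitem{Sol} M.~Solomyak, Piecewise-polynomial approximation of functions from $H^\ell((0,1)^d)$, $2\ell=d$, and applications to the spectral theory of the Schr\"odinger operator, Israel J. Math. 86 (1994), 253--275.

\end{thebibliography}

\end{document}
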